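\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\RatCurves}{RatCurves}

\title{\textbf{Characterizations of Hermitian symmetric spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper characterizes all compact Hermitian symmetric spaces by a numerical property of their rational curves. Projective spaces and quadrics have many characterizations, beginning with that of Kobayashi and Ochiai \cite{KO}. The following one is due to Paris and extends a theorem of Araujo, Druel and Kov\'acs \cite{ADK}.

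\begin{theo*}\cite[Th\'eor\`eme 1.1]{Pa}
Let $L$ be an ample line bundle on a complex projective manifold $X$. If $T_X^{\otimes p}\otimes L^{-p}$ has a nonzero section for some $p\geq1$, then $X$ is a projective space or a quadric.
\end{theo*}

The same varieties are singled out by the degrees of their rational curves \cite{CMSB,Mi,DH}. In all these results they appear as the extremal cases of an inequality. Grassmannians and the other Hermitian symmetric spaces are not extremal for these inequalities. They are usually recognized from a structure given in advance: a reduction of the structure group \cite{HM97}, a prescribed variety of minimal rational tangents \cite{Mo}, or a $\C^*$-action \cite{Li,OS}. We show that they are the extremal cases of a single interpolation problem.

Let $X$ be a Fano manifold and $L$ an ample line bundle on $X$. A \emph{broken section} is an effective $1$-cycle on $\P^1\times X$ with connected support and rational components, which has degree one over $\P^1$. A \emph{$k$-configuration} is a collection of $k$ points $(t_i,x_i)\in\P^1\times X$ with distinct $t_i$. Let $\delta_k(X,L)$ be the least integer $d$ such that every $k$-configuration lies on a broken section of $L$-degree at most $d$. Thus $\delta_k$ is the degree needed to pass a connected rational curve through $k$ general points at prescribed times.

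To an irreducible compact Hermitian symmetric space we attach an integer $\nu$ by the table below. For a product, $\nu$ is the least common multiple of the values on the factors.
\[
\begin{array}{c|c}
X&\nu(X)\\ \hline
\Gr(a,a+b)&(a+b)/\gcd(a,b)\\
\text{quadrics, Lagrangian Grassmannians, } E_7/P_7&2\\
\text{spinor variety } \mathrm{OG}^+(m,2m)&2\ (m\text{ even}),\quad 4\ (m\text{ odd})\\
E_6/P_1&3
\end{array}
\]

\begin{theo}\label{theo:main}
Let $X$ be a complex Fano manifold of dimension $n\geq1$ on which every effective divisor is nef, for instance one of Picard number $1$. For an integer $k\geq2$ the following are equivalent:
\begin{enumerate}
\item $\delta_k(X,-K_X)\geq kn$;
\item $\delta_k(X,L)=\delta_{k+1}(X,L)$ for some ample line bundle $L$;
\item $X$ is a compact Hermitian symmetric space and $\nu(X)$ divides $k$.
\end{enumerate}
When they hold, $\delta_k(X,-K_X)=kn$.
\end{theo}

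In particular, a Fano manifold is Hermitian symmetric if and only if its effective divisors are nef and the sequence $\delta_k(X,-K_X)$ is not strictly increasing. Two instances of (2) are classical. A connected curve through $n+1$ general points of $\P^n$ has degree at least $n$, and a rational normal curve passes through one more point. Two general points of a quadric require a conic, and a conic passes through three. The condition on effective divisors cannot be dropped (Example \ref{ex:cone}), and we do not classify the Fano manifolds that satisfy (1) without it.

A degeneration argument shows that (1) implies (2). Under (2), the curves of least degree through $k$ general points are parametrized by a projective manifold $M$ of dimension $n$, and evaluation at time $t\neq t_i$ is a surjective morphism $M\to X$. We prove that these morphisms differ by automorphisms of $X$. The resulting map $\P^1\setminus\{t_1,\dots,t_k\}\to\Aut(X)$ has poles at the $t_i$. Its residues give $k$ conjugate $\C^*$-actions, whose classes in $\pi_1(\Aut^0(X))$ add up to zero. This relation forces $\Aut^0(X)$ to be reductive and $X$ to be homogeneous.

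The theorem has the following consequence for tensors. Call an element of $(T_xX)^{\otimes p}$ \emph{semistable} if the closure of its $SL(T_xX)$-orbit does not contain $0$.

\begin{cor}\label{cor:tensor}
Let $X$ be as in Theorem \ref{theo:main}, let $L$ be ample, and let $p,q\geq1$. Suppose that $T_X^{\otimes p}\otimes L^{-q}$ has a section which is semistable at some point. If $X$ is not Hermitian symmetric, then $\delta_k(X,L)<kp/q$ for all $k\geq2$.
\end{cor}

The closest published results known to us concern projectively embedded varieties. Following Hwang and Kebekus \cite{HK}, Watanabe \cite{Wa} used Severi varieties to recognize Hermitian symmetric spaces of rank three among prime Fano manifolds of index $2n/3$. Pirio and Russo \cite{PR} studied extremal varieties covered by curves of given degree through several points. The implication $(3)\Rightarrow(1)$ reflects the known periodicity of the point class in the quantum cohomology of these spaces \cite{CMP}; we include a direct proof. The descent argument of \S\ref{ss:aut} adapts the method of Hwang and Mok for deformations of surjective morphisms \cite{HM04,Hw}, and \S\ref{ss:hom} uses their theorem on prolongations. We depend on \cite{CMSB} through Theorem \ref{theo:vmrt}, and do not reprove it.

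\textit{Plan of the paper.} Section 2 recalls the results we use and gives a lower bound for $\delta_k$. Section 3 contains two theorems on broken sections of least degree, valid on every Fano manifold. Theorem \ref{theo:main} and its corollary are proved in Section 4.

\textit{Conventions and notation.} We work over $\C$. Throughout, $X$ is a Fano manifold of dimension $n$, $G=\Aut^0(X)$ and $\g=H^0(X,T_X)$. Recall that $X$ is rationally connected and simply connected, and that $G$ is a linear algebraic group. Degrees are anticanonical unless another line bundle is named. A broken section $\Gamma$ is the sum of the graph of a morphism $f:\P^1\to X$ and of cycles $\Gamma_t\subset\{t\}\times X$. Each nonzero $\Gamma_t$ is connected and contains $(t,f(t))$. We write $\P(V)$ for the space of lines in $V$, and $\hat Z\subset V$ for the cone over $Z\subset\P(V)$.

\section{Preliminary results}

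\begin{lem}\label{lem:delta}
The number $\delta_k=\delta_k(X,L)$ is finite, and $\delta_k\leq\delta_{k+1}$. The $k$-configurations lying on no broken section of $L$-degree $<\delta_k$ form a dense open set $\Omega_k$. If a broken section $\Gamma$ of $L$-degree at most $\delta_k$ contains a configuration $(t_i,x_i)_i\in\Omega_k$, then $\Gamma_t=0$ for $t\notin\{t_1,\dots,t_k\}$.
\end{lem}

\begin{proof}
A limit of connected cycles with rational components has the same properties \cite[II.2]{Ko}. Hence the broken sections of $L$-degree at most $d$ form a projective scheme, and the configurations they contain form a closed set. These countably many closed sets cover the irreducible space of configurations, because $X$ is rationally connected. So one of them is the whole space. The first two assertions follow. For the last, note that $\Gamma-\Gamma_t$ is a broken section containing the same configuration.
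\end{proof}

A \emph{minimal family} is a dominating component $H$ of $\RatCurves^n(X)$ whose members through a general point $x$ form a proper scheme. We write $H_x$ for the normalization of this scheme and $\cC_x\subset\P(T_xX)$ for the variety of tangent directions of these curves. If the members of $H$ have degree $m+1$, a member $\ell:\P^1\to X$ is \emph{standard} when
\[
\ell^*T_X\cong\O(2)\oplus\O(1)^{m-1}\oplus\O^{n-m}.
\]
We then write $T^+_\ell\subset T_xX$ for the fibre of $\O(2)\oplus\O(1)^{m-1}$. The next statement collects results of Mori, Kebekus \cite{Ke}, Hwang--Mok \cite{HM04} and Araujo. See \cite[\S2, Lemmas 4.2 and 4.3, Theorems 3.1 and 1.1]{Ar}.

\begin{theo}\label{theo:vmrt}
Let $H$ be a minimal family of degree $m+1$ and let $x\in X$ be general.
\begin{enumerate}
\item[(a)] $H_x$ is smooth of pure dimension $m-1$, and its standard members are dense. The tangent map $\tau_x:H_x\to\cC_x$ is the normalization, and it is an immersion at standard members.
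\item[(b)] If a nonzero vector lies in $T^+_\ell$ for all $\ell$ in a dense subset of a component of $H_x$, then $\cC_x$ is a union of linear subspaces.
\item[(c)] If $\cC_x$ is a union of linear subspaces, there are a $\P^m$-bundle $U\to T$ and a dominant generically finite morphism $\mu:U\to X$ such that the members of $H_x$ are birational images of lines in fibres. If $\cC_x$ is a single linear subspace, $\mu$ can be taken to be an open immersion.
\end{enumerate}
\end{theo}

We call $H$ \emph{linear} when $\cC_x$ is a union of linear subspaces. This includes the case $m=1$.

\begin{lem}\label{lem:rays}
Suppose that every effective divisor on $X$ is nef. Let $\varphi:X\to Y$ be the contraction of an extremal ray $R$. Then $\dim Y<n$, and $R$ contains the class of a minimal family. Every prime divisor of $X$ which does not dominate $Y$ is the pull-back of a prime Cartier divisor. In particular, the preimage of a closed subset of codimension at least $2$ has codimension at least $2$.
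\end{lem}

\begin{proof}
The nef and pseudoeffective cones agree, so big divisors are ample and $\varphi$ is not birational. Its general fibre is Fano, so some dominating family of rational curves has its class in $R$. Choose one of least degree. All components of a degenerate member have their class in $R$, so no degenerate member passes through a general point. Finally, a prime divisor which does not dominate $Y$ has degree $0$ on $R$, and descends to $Y$ by the contraction theorem.
\end{proof}

We also need the following theorem of Hwang and Mok \cite[Proposition 2.3.1]{HM05}, in the form given by Fu and Hwang \cite[Theorem 2.4(ii)]{FH12}.

\begin{theo}\label{theo:prol}
Let $Z\subsetneq\P(V)$ be a smooth irreducible nondegenerate subvariety. Let $A:V\times V\to V$ be a nonzero symmetric bilinear map such that the linear vector field $A(v,\cdot)$ is tangent to $\hat Z$ for every $v\in V$. Then $A(\alpha,\alpha)$ is a nonzero multiple of $\alpha$ for general $\alpha\in\hat Z$.
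\end{theo}

An \emph{Euler action} at $x\in X$ is a homomorphism $e:\C^*\to G$ such that $e(\lambda)$ fixes $x$ and acts on $T_xX$ as multiplication by $\lambda$ (compare \cite{FH20}). By \cite{BB}, the points $y$ with $\lim_{\lambda\to0}e(\lambda)y=x$ form an open set $V$, equivariantly isomorphic to $T_xX$. We call it the \emph{open cell} and regard it as a vector space.

\begin{lem}\label{lem:euler}
If a vector field on $X$ vanishes at $x$ and its linear part there is the identity, then there is an Euler action at $x$. Any two Euler actions at $x$ are conjugate in $G$. If there is one, and if the $G$-orbit of $x$ has maximal dimension, then this orbit is open.
\end{lem}

\begin{proof}
Let $S\subset G$ be the subgroup which fixes $x$ and acts on $T_xX$ by scalars. The vector field shows that $S\to\C^*$ is onto, so every maximal torus of $S$ maps onto $\C^*$. A subtorus of $G$ acts faithfully on the tangent space at a fixed point. Hence the Euler actions at $x$ are exactly the maximal tori of $S$, and these are conjugate. For $y$ in the open cell we have $x\in\overline{Gy}$. If $\dim Gx$ is maximal, this forces $y\in Gx$.
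\end{proof}

Euler actions give a lower bound for $\delta_k$.

\begin{lem}\label{lem:lower}
Let $T\subset G$ be a torus, and let $e_1,\dots,e_k:\C^*\to T$ be Euler actions at points $x_1,\dots,x_k$, with $e_1\cdots e_k=1$. Suppose that the weights of each $e_i$ on the tangent space at each $T$-fixed point lie in $\{-1,0,1\}$. Then $\delta_k(X,-K_X)\geq kn$.
\end{lem}

\begin{proof}
The $x_i$ are fixed by $T$. Choose distinct $t_i$. By Borel's fixed point theorem there is a $T$-invariant broken section $\Gamma$ of least degree through the $(t_i,x_i)$. Its horizontal part is the graph of a map $f$ into a connected component of $X^T$. For an $e_i$-fixed point $z$, let $w_i(z)$ be the weight of $e_i$ on $\det T_zX$. Then $w_i(x_i)=n$ and $\sum_iw_i(f(t_i))=0$.

Let $C$ be a component of $\Gamma_{t_i}$. If $e_i$ fixes $C$ pointwise, then $w_i$ is constant on $C$. Otherwise $C$ is the closure of an $e_i$-orbit, and its ends $z,z'$ are fixed by $T$. If the stabilizer of this orbit has order $s$, then $T_zX$ has a nonzero weight divisible by $s$. So $s=1$, and therefore $|w_i(z)-w_i(z')|=\deg C$. Following a chain of components from $x_i$ to $f(t_i)$, we get $\deg\Gamma_{t_i}\geq n-w_i(f(t_i))$. Now sum over $i$.
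\end{proof}

\begin{ex}\label{ex:cone}
For $n\geq3$, let $X$ be the blow-up of the vertex of the cone $y_0y_1=y_2^2+\dots+y_n^2$ in $\P^{n+1}$. It is a Fano manifold and is not homogeneous. Lemma \ref{lem:lower} applies to the action $(y_0,y_1)\mapsto(\lambda^{-1}y_0,\lambda y_1)$ and its inverse, so $\delta_2(X,-K_X)\geq2n$.
\end{ex}

\section{Two theorems on sections of least degree}

No assumption on effective divisors is made in this section. The first proof compares stable maps with polynomial maps, as in \cite{Gi}, and uses the freeness of rational curves through a very general point to count dimensions.

\begin{theo}\label{theo:plateau}
If $\delta_k(X,-K_X)\geq kn$, then $\delta_k(X,-K_X)=\delta_{k+1}(X,-K_X)=kn$.
\end{theo}

\begin{proof}
Fix a general $k$-configuration $(t_i,x_i)_i$, with $t_i\in\A^1$. Let $Z\subset X$ be the closed set of points $z$ such that this configuration and $(\infty,z)$ lie on a broken section of degree at most $kn$. It suffices to show that $Z$ contains a very general point $x_0$. Indeed, the action of $\Aut(\P^1)$ then gives $\delta_{k+1}\leq kn$.

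Every rational curve through $x_0$ is free \cite[II.3.11]{Ko}. So the scheme $\mathcal H=\Hom(\P^1,X;\infty\mapsto x_0)$ is smooth of dimension $\deg f$ at each point $f$. There is an $f\in\mathcal H$ with $f(t_i)=x_i$ for all $i$, since evaluation at $k+1$ points is a smooth morphism near a cover of high degree of a very free curve. Let $d=\deg f$, and let $S$ be an irreducible component, containing $f$, of the set of such maps. Then $\dim S\geq d-kn$.

Embed $X$ in $\P^N$ by $-lK_X$ and lift $x_0$ to $\hat x_0\in\C^{N+1}$. Let $\mathbf A$ be the affine space of $\C^{N+1}$-valued polynomials with leading term $t^{ld}\hat x_0$. Each $f\in S$ is given by a unique $P_f\in\mathbf A$. Let $\mathcal S\subset\A^1\times\mathbf A$ be the closure of
\[
\big\{\big(\lambda,\ \lambda^{ld}P_f(t/\lambda)\big)\ :\ \lambda\in\C^*,\ f\in S\big\}.
\]
It is irreducible of dimension $\dim S+1$, and its fibre over $\lambda=0$ contains $t^{ld}\hat x_0$. Let $S_0$ be an irreducible component of that fibre. Then
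\begin{equation}\label{eq:dim}
\dim S_0=\dim S\geq d-kn.
\end{equation}

Let $P\in S_0$. Choose a one-parameter family of pairs $(\lambda,f)$ with limit $(0,P)$. After a base change, the maps
\[
\P^1\to\P^1\times\P^1\times X,\qquad t\mapsto\big(t/\lambda,\ t,\ f(t/\lambda)\big),
\]
converge to a stable map $(a,b,h)$ on a tree $C$ of rational curves. There is exactly one component $C_a$ on which $a$ is nonconstant, and exactly one component $C_b$ on which $b$ is nonconstant; on them, $a$ and $b$ respectively have degree one. In the limit, the relation $b=\lambda a$ says that $b=0$ or $a=\infty$ at each point of $C$. Hence $b=0$ on $C_a$, and $a=\infty$ on $C_b$.

Put $f'=h\circ(b|_{C_b})^{-1}$, and let $d_\tau$ be the degree of $h$ on the connected fibre $b^{-1}(\tau)$. Intersecting with a general hyperplane shows that $P$ defines $f'$ and has a base point of multiplicity $ld_\tau$ at $\tau$. The leading coefficient of $P$ is $\hat x_0$. So $d_\infty=0$, $f'\in\mathcal H$, and
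\begin{equation}\label{eq:factor}
P=P_{f'}\cdot t^{ld_0}\prod_{\tau\neq0,\infty}(t-\tau)^{ld_\tau},
\end{equation}
where $P_{f'}$ is the polynomial of $f'$ with leading coefficient $\hat x_0$.

The image of $b^{-1}(0)$ under $(a,h)$ is a broken section of degree $d_0$. It contains $(\infty,f'(0))$. It also contains the $(t_i,x_i)$, because $(t_i,\lambda t_i,x_i)$ tends to $(t_i,0,x_i)$. Therefore $d_0\geq kn$, and if $d_0=kn$ then $f'(0)\in Z$.

The polynomials \eqref{eq:factor} with $d_0\geq kn$ form finitely many irreducible families. In each of them the multiplicities are fixed, $f'$ runs through a component $\mathcal H'$ of $\mathcal H$, and there are $j$ moving points $\tau\neq0$, each with $d_\tau\geq1$. Such a family has dimension at most
\[
\deg f'+j\leq d-d_0\leq d-kn.
\]
By \eqref{eq:dim}, $S_0$ is the closure of one of these families, and $d_0=kn$ for it. Hence $f'(0)\in Z$ for all $f'$ in the corresponding component $\mathcal H'$. This component is stable under the translations of $\A^1$. So $f'(\A^1)\subset Z$, and $x_0=f'(\infty)\in Z$.
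\end{proof}

\begin{theo}\label{theo:family}
Suppose that $\delta_k(X,L)=\delta_{k+1}(X,L)$. Let $(t_i,x_i)_i$ be a general $k$-configuration and put $B=\P^1\setminus\{t_1,\dots,t_k\}$. There are a projective manifold $M$ of dimension $n$ and a dense open subset $M^\circ\subset M$ with the following properties.
\begin{enumerate}
\item[(a)] $M^\circ$ is an open subscheme of $\Hom(\P^1,X;t_i\mapsto x_i)$, and $u^*T_X\cong\O(k)^n$ for all $u\in M^\circ$.
\item[(b)] Evaluation extends to a morphism $F:M\times B\to X$.
\item[(c)] The morphisms $f_t=F(\cdot,t)$, for $t\in B$, are surjective and \'etale on $M^\circ$. The map $f_t^*$ on numerical classes of divisors does not depend on $t$.
\end{enumerate}
\end{theo}

\begin{proof}
A general $(k+1)$-configuration lies on a broken section of $L$-degree $\delta_k$, and any $k$ of its points form a configuration in $\Omega_k$. By Lemma \ref{lem:delta}, this broken section is the graph of a morphism. So evaluation at $k+1$ points is dominant on some component of $\Hom(\P^1,X)$ of $L$-degree $\delta_k$. By generic smoothness, this component has a nonempty open subset on which $u^*T_X\cong\bigoplus_j\O(a_j)$ with all $a_j\geq k$. The members of this subset with $u(t_i)=x_i$ form a nonempty smooth scheme. Let $M^\circ$ be one of its components. Then
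\[
\dim M^\circ=\sum_j(a_j-k+1)\geq n,
\]
and evaluation at any $t\in B$ is a smooth morphism $M^\circ\to X$.

Choose a smooth projective compactification $M$ of $M^\circ$ to which the map $u\mapsto\operatorname{graph}(u)$ into the Chow variety extends. Every point of $M$ gives a broken section of $L$-degree $\delta_k$ through the configuration. By Lemma \ref{lem:delta} it has no vertical component over $B$. Hence the closure in $M\times B\times X$ of the graph of evaluation is proper, birational and injective over $M\times B$. Zariski's main theorem gives (b), and $f_t^*$ is independent of $t$ because $B$ is connected.

If $\dim M>n$, some fibre of $f_t$ contains a complete curve which meets $M^\circ$. This curve is contracted by every $f_s$. That is impossible, since distinct points of $M^\circ$ are distinct maps. So $\dim M=n$, and all the $a_j$ equal $k$.
\end{proof}

\section{Proofs of the results}

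From now on every effective divisor on $X$ is nef. For each extremal ray $R$ we fix a minimal family $H_R$ with class in $R$. In \S\ref{ss:lin} and \S\ref{ss:aut} we assume that $\delta_k(X,L)=\delta_{k+1}(X,L)$, and we use the notation of Theorem \ref{theo:family}. As the configuration is general, the $x_i$ may be assumed to avoid any proper closed subset of $X$ that is defined independently of it.

Note that \emph{every $u\in M^\circ$ meets every nonzero effective divisor $D$}. Indeed $D$ is nef, hence semiample. The curves of $M^\circ$ pass through $x_1$ and dominate $X$. If $D$ had degree $0$ on them, the morphism defined by a multiple of $D$ would be constant.

\subsection{Linear families}\label{ss:lin}

\begin{prop}\label{prop:linear}
Suppose that $H_R$ is linear of degree $m+1$, and let $\varphi:X\to Y$ be the contraction of $R$. Then the general fibre $P$ of $\varphi$ is isomorphic to $\P^m$. For $t\in B$ and $P$ general, every irreducible component of $f_t^{-1}(P)$ which dominates $P$ maps birationally onto it.
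\end{prop}

\begin{proof}
\emph{Step 1: $\cC_x$ is a single linear subspace.} Take $\mu:U\to X$ and $U\to T$ as in Theorem \ref{theo:vmrt}(c), with $T$ smooth. The ramification divisor of $\mu$ has degree $0$ on the lines in the fibres. After shrinking $T$, we may therefore assume that $\mu$ is \'etale. Let $W\subset\Gr(m,T_X)$ be the closure of the set of images of the tangent spaces to the fibres. It is irreducible and generically finite over $X$. Let $X_1\subset X$ be the largest open set over which $W$ is \'etale. We may assume that $x_i\in X_1$ for all $i$.

Pull $W$ back by the smooth morphism $M^\circ\times B\to X$. By means of the isomorphisms $df_t$, we obtain a reduced closed subscheme
\[
\mathcal W\subset\Gr(m,T_{M^\circ})\times B.
\]
Let $(\omega,t)$ be a general point of a component of $\mathcal W$, with $\omega\subset T_uM$. Then $df_t(\omega)=d\mu(T_zP')$ for some fibre $P'$ of $U\to T$ and some $z\in P'$ over $u(t)$. Let $Q$ be the irreducible component through $(u,z)$ of the fibre product $M\times_XP'$, formed with $f_t$. Since $Q$ is compact and $\mu$ is a local biholomorphism, the maps $Q\to M\xrightarrow{f_s}X$, for $s$ near $t$, lift to maps $Q\to U$ deforming the projection $Q\to P'$. Their composites with $U\to T$ take values in a small ball, so they are constant. Hence $df_s(\omega)\in W$ for $s$ near $t$, and so for all $s\in B$. This proves that $\mathcal W=W'\times B$ for some closed $W'\subset\Gr(m,T_{M^\circ})$.

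The preimage of $X_1$ in $M^\circ\times B$ is the largest open set over which $\mathcal W$ is \'etale. It therefore has the form $M_1\times B$. A curve $u\in M_1$ lies entirely in $X_1$ and meets every divisor, so $X\setminus X_1$ has codimension at least $2$. Thus $X_1$ is simply connected, $W\to X$ is birational, and $\cC_x$ is a single linear subspace.

By Theorem \ref{theo:vmrt}(c) we may now take $U$ to be open in $X$. The closure of the preimage of a divisor of $T$ has degree $0$ on $R$, so it misses the general fibre of $\varphi$. Hence rational functions on $T$ are constant on the general fibre of $\varphi$, which is therefore a fibre of $U\to T$.

\emph{Step 2: $\varphi$ is a $\P^m$-bundle outside a subset of codimension $2$ in $Y$.} Let $\Delta$ be a divisorial component of the locus over which $\varphi$ is not a $\P^m$-bundle, and let $y\in\Delta$ be general. The morphism $\varphi$ is flat near $y$. By Lemma \ref{lem:rays}, $D=\varphi^*\Delta$ is a prime divisor, so the fibre $\varphi^{-1}(y)$ is reduced.

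A curve $u\in M^\circ$ meets $D$ at some time $s$, and $s\in B$ because $x_i\notin D$. As $f_s$ is open on $M^\circ$, we may choose $u$ with $\varphi(u(s))=y$. Put $\gamma=\varphi\circ u$. Let $Q$ be an irreducible component through $u$ of $f_s^{-1}(\varphi^{-1}(y))$; it has dimension $m$. By Theorem \ref{theo:family}(c), for every $t\in B$ the map $\varphi\circ f_t$ contracts $Q$ to $\gamma(t)$, and $\dim f_t(Q)=m$. So $f_t(Q)=\varphi^{-1}(\gamma(t))$ for general $t$. Letting $t$ tend to $s$ and using flatness, we get $f_s(Q)=\varphi^{-1}(y)$. This fibre is thus integral.

We conclude as in \cite[Theorem 3.4]{Ar}. Restrict $\varphi$ to a general complete intersection curve of $Y$, which we may take to pass through $y$. The total space is smooth. By Tsen's theorem it carries a line bundle $N$ which restricts to $\O(1)$ on the general fibre. Since $\varphi^{-1}(y)$ is integral, $(m+1)N$ and $-K_X$ are linearly equivalent near it, so $N$ is relatively ample there. An integral flat polarized limit of $(\P^m,\O(1))$ is $\P^m$ \cite[Corollary 5.4]{Fu}. This contradicts the choice of $\Delta$.

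\emph{Step 3: birationality.} By Step 2 and Lemma \ref{lem:rays}, $\varphi$ is a $\P^m$-bundle on an open set $X_2\subset X$ whose complement has codimension at least $2$. Since $M^\circ\times B\to X$ is smooth, the curves contained in $X_2$ form a dense open subset $M_2\subset M^\circ$.

Fix $t\in B$, a general fibre $P$, and a component $Q$ of $f_t^{-1}(P)$ which dominates $P$. Then $Q$ meets $M_2$. As in Step 2, all $u\in Q\cap M^\circ$ have the same projection $\gamma:\P^1\to Y$. Write $X\times_Y\P^1=\P(E)$. These $u$ are sections of $\P(E)$ passing through $k$ given points, and they are given by line subbundles $\O(-a)\subset E$ for a fixed $a$. All such sections form an open subset $\Lambda$ of $\P(E')$, for a linear subspace $E'\subset H^0(\P^1,E(a))$. Evaluation at $t$ is induced by a linear map $E'\to E(a)_t$, and it is quasi-finite on the nonempty open set $\Lambda\cap M^\circ$. So this linear map is injective. Hence $f_t$ is injective on $Q\cap M^\circ$.
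\end{proof}

\subsection{A family of automorphisms}\label{ss:aut}

For Picard number $1$ and a nonlinear minimal family, the next statement follows from \cite[Theorem 3]{HM04}.

\begin{prop}\label{prop:descent}
Fix $t_*\in B$. There is a morphism $g:B\to G$ such that $f_t=g(t)\circ f_{t_*}$ for all $t\in B$.
\end{prop}

\begin{proof}
Fix $t\in B$ and a local coordinate at $t$. The derivative $v=\partial F/\partial t$ is a section of $f_t^*T_X$. We claim that it is the pull-back of a vector field on $X$.

Let $\Sigma$ be the normalization of the image of $v$ in the total space of $T_X$. It is proper and affine over $X$, hence finite, and we must show that $\Sigma\to X$ has degree $1$. Suppose not. As $X$ is smooth and simply connected, the branch locus is a nonzero divisor. Choose an extremal ray $R$ on which it is positive. A general member $\ell$ of $H_R$ is free, so it meets the branch divisor transversally and avoids any given subset of codimension $2$. Therefore $\Sigma\times_X\P^1$ has an irreducible component $C$ of degree at least $2$ over $\P^1$.

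Suppose that $H_R$ is linear. The map $M\to\Sigma$ is onto. By Proposition \ref{prop:linear}, every component of $\Sigma\times_XP$ which dominates the general fibre $P$ is finite and birational over $P$, hence a section. This contradicts the existence of $C$.

So $H_R$ is not linear. Fix a general point $x$, and let $\ell$ be general in a component of $(H_R)_x$. The curve $C$ contains two distinct points $v_1,v_2$ of the finite set $\Sigma_x\subset T_xX$, and we may take the same pair for a dense set of $\ell$. The tautological section of the pull-back of $\ell^*T_X$ to $C$ has constant image in the trivial quotient $\O^{n-m}$, since $C$ is complete and irreducible. Hence $v_1-v_2\in T_\ell^+$. By Theorem \ref{theo:vmrt}(b), $H_R$ is linear, a contradiction. The claim is proved.

Thus $\partial F/\partial t=f_t^*\xi(t)$, where $\xi(t)\in\g$ depends holomorphically on $t$. Integrating along paths gives $f_t=g(t)\circ f_{t_*}$ with $g(t)\in G$. Since $f_{t_*}$ is surjective, this equation determines $g(t)$. So $g$ is a single-valued holomorphic map with algebraic graph, hence a morphism.
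\end{proof}

\begin{prop}\label{prop:loop}
The group $G$ has an open orbit, and there is an Euler action $e$ at a point of this orbit. Its class satisfies $k[e]=0$ in $\pi_1(G)$.
\end{prop}

\begin{proof}
Fix $i$. Choose a coordinate $t$ centred at $t_i$ and coordinates on $X$ centred at $x_i$. For $u\in M^\circ$ we have $u(t)=g(t)\,u(t_*)$, and $f_{t_*}$ is \'etale on $M^\circ$. So for $z$ in some small open subset of $X$,
\begin{equation}\label{eq:local}
g(t)z=t\,\phi(t,z),
\end{equation}
with $\phi$ holomorphic near $t=0$. Since $u^*T_X\cong\O(k)^n$, no nonzero section of $u^*T_X$ vanishes at all the $t_j$ and doubly at $t_i$. Hence $\phi(0,\cdot)$ is a local biholomorphism, and we may use $(t,w)$, with $w=\phi(t,z)$, as coordinates in place of $(t,z)$.

The function $\xi(t)=\dot g(t)g(t)^{-1}$ is meromorphic. Write $\xi(t)=\sum_jt^j\xi_j$ with $\xi_j\in\g$, and let $\xi_{j,m}$ be the term of degree $m$ in the Taylor series of $\xi_j$ at $x_i$. Differentiating \eqref{eq:local} with respect to $t$ gives
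\[
\sum_{j,m}t^{j+m}\,\xi_{j,m}(w)=w+O(t).
\]
Compare the coefficients of $t^{-1}$ and of $t^0$, and separate the degrees in $w$. We get $\xi_{-1,0}=0$ and $\xi_{-1,1}(w)=w$. By Lemma \ref{lem:euler} there is an Euler action $e_i$ at $x_i$. Since $x_i$ is general, its orbit is open. In particular the $e_i$ are all conjugate in $G$.

Now take linear coordinates on the open cell of $e_i$. Equation \eqref{eq:local} says that $h(t)=e_i(t)^{-1}g(t)$ satisfies $h(t)z=\phi(t,z)$. A complete pluri-anticanonical embedding $X\subset\P^N$ realizes $G$ as a closed subgroup of $PGL_{N+1}$. As $t\to0$, $h(t)$ converges to the class of a nonzero matrix. The image of this matrix contains an open subset of $X$, because $\phi(0,\cdot)$ is open. So the matrix is invertible, and $h$ extends to a holomorphic map into $G$ near $t=0$.

It follows that $g$ sends a small positive loop around $t_i$ to the class $[e_i]\in\pi_1(G)$. These loops add up to zero in $H_1(B,\mathbb Z)$. The classes $[e_i]$ are equal because $G$ is connected. Hence $k[e_1]=0$.
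\end{proof}

\subsection{A criterion for homogeneity}\label{ss:hom}

The first two steps of the next proof follow ideas of Fu and Hwang \cite{FH14,FH20}.

\begin{prop}\label{prop:hom}
Let $e$ be an Euler action at a point $x$ whose $G$-orbit is open. If $[e]$ has finite order in $\pi_1(G)$, then $X$ is a compact Hermitian symmetric space.
\end{prop}

\begin{proof}
Let $V\cong T_xX$ be the open cell. The action of $e$ gives a grading $\g=\bigoplus_{j\geq-1}\g_j$, where $\g_j$ consists of the fields whose coefficients on $V$ are homogeneous of degree $j+1$. As the orbit of $x$ is open, $\g_{-1}=V$. So $G$ contains the translations of $V$. The group $G$ preserves each family $H_R$, so Theorem \ref{theo:vmrt} applies at $x$. Let $\cC_R\subset\P(V)$ be the variety of tangent directions of $H_R$ at $x$, and let $V_R$ be the span of $\hat\cC_R$.

\emph{Step 1: $\cC_R$ is smooth and irreducible.} Write $H=H_R$. The tangent map $\tau_x$ is finite and equivariant, so $e$ acts trivially on $H_x$. Each member $\ell$ of $H_x$ is therefore the closure of a line through the origin of $V$, and $\tau_x$ is injective.

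Split $\ell^*T_X=\bigoplus\O(a_j)$ equivariantly, with $\ell(0)=x$. Each summand has weight $1$ at $0$ and weight $1-a_j$ at $\infty$. Its sections vanishing at $0$ have weights $0,-1,\dots,1-a_j$. The tangent space of $H_x$ at $\ell$ is the quotient of the space of all these sections by the vector fields of $\P^1$ vanishing at $0$, which have weights $0$ and $-1$. This quotient has weight $0$, so $\ell$ is standard. Thus $\tau_x$ is an embedding.

The weights at the end point $y=\ell(\infty)$ are $-1$, $0$ and $1$, with multiplicities $1$, $m-1$ and $n-m$. Hence $\ell$ is determined by $y$, and the morphism $\ell\mapsto y$ maps the components of $H_x$ onto distinct components of the fixed locus of $e$. In suitable coordinates near $y$ the action is
\[
(a,b,c)\mapsto(\lambda^{-1}a,\ b,\ \lambda c),\qquad a\in\C,
\]
and $\ell$ is the $a$-axis. A point close to $y$ with $a\neq0$ can be moved close to a given point of $\ell\cap V$, so it lies in $V$. Thus near $y$ the set $X\setminus V$ is the hypersurface $a=0$, and its points flow to the fixed component of $y$ as $\lambda\to0$.

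Since $V$ is affine, $X\setminus V$ is a divisor. It has a component $D$ which is positive on $R$, and $D$ contains the end point of every member of $H_x$. So all these end points lie in the fixed component to which the general point of $D$ flows. Therefore $H_x$ is irreducible.

\emph{Step 2: the $V_R$ span $V$, and $V_R\cap V_{R'}=0$ for $R\neq R'$.} The contraction $\varphi_R$ of $R$ is $G$-equivariant. The translations fixing $\varphi_R(x)$ form a linear subspace containing $\hat\cC_R$, so $\varphi_R$ contracts $V_R$. No curve is contracted by both $\varphi_R$ and $\varphi_{R'}$, so $V_R\cap V_{R'}=0$.

Suppose that a nonzero linear form $\theta$ on $V$ vanishes on every $V_R$, and regard it as a rational function on $X$. A general member of $H_R$ is the closure of an affine line with direction in $\cC_R$, and it avoids the indeterminacy locus of $\theta$. So $\theta$ is a nonzero constant along it. The divisor of zeros of $\theta$ then has degree $0$ on every extremal ray, which is absurd.

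\emph{Step 3: $G$ is reductive.} Let $\fu=\bigoplus\fu_j$ be the Lie algebra of the unipotent radical of $G$. Write an element of $\fu_1$ as $v\mapsto A(v,v)$, with $A$ symmetric and bilinear. For every $v\in V$, the linear field $A(v,\cdot)$ belongs to $[\g_{-1},\fu_1]\subset\fu_0$. It is therefore a nilpotent endomorphism of $V$, and it is tangent to each $\hat\cC_R$. In particular
\[
A(V_R,V_{R'})\subset V_R\cap V_{R'}
\]
for all $R,R'$, and this is zero when $R\neq R'$.

Suppose that $A$ is nonzero on $V_R\times V_R$. We claim that $A(\alpha,\alpha)$ is a nonzero multiple of $\alpha$ for some $\alpha\neq0$. If $\cC_R\neq\P(V_R)$, this follows from Step 1 and Theorem \ref{theo:prol}. If $\cC_R=\P(V_R)$, the members of $H_R$ through $x$ sweep out a $\P^m$ by Theorem \ref{theo:vmrt}(c), and $V_R$ is its open cell. Our vector field vanishes at $x$, so it is tangent to this $\P^m$. A homogeneous quadratic field on the open cell of $\P^m$ which extends to $\P^m$ has the form $v\mapsto\theta(v)v$ with $\theta$ linear. This proves the claim. But the claim contradicts the nilpotence of $A(\alpha,\cdot)$. By Step 2 we conclude that $A=0$.

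Thus $\fu_1=0$. The ideal $\fu$ is stable under partial derivatives, so $\fu_j=0$ for all $j\geq1$. Let $\chi:G\to\C^*$ be the determinant of the adjoint action on $\fu$. Then $\chi\circ e$ has degree $\dim\fu_{-1}$. This degree is zero, since $[e]$ has finite order. So $\fu_{-1}=0$, and taking partial derivatives once more gives $\fu=0$.

As $G$ is reductive, $\bigoplus_{j\geq0}\g_j$ is a parabolic subalgebra. It is the isotropy algebra of $x$. So the open orbit is closed, and $X=G/P$ with $P$ parabolic. Moreover $\dim\g_j=\dim\g_{-j}$, so $\g=\g_{-1}\oplus\g_0\oplus\g_1$. The unipotent radical of $P$ is thus abelian, which means that $X$ is a compact Hermitian symmetric space.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main} and Corollary \ref{cor:tensor}}

\begin{proof}[Proof of Theorem \ref{theo:main}]
If $X$ is Hermitian symmetric, then $G$ is semisimple of adjoint type. Its fundamental group is the quotient of the coweight lattice by the coroot lattice. An Euler action is conjugate to the sum $\varpi$ of the minuscule coweights defining the factors of $X$, and $\nu(X)$ is the order of $\varpi$ in this quotient \cite[Planches]{Bo}.

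Theorem \ref{theo:plateau} shows that (1) implies (2) and that $\delta_k(X,-K_X)=kn$. Propositions \ref{prop:loop} and \ref{prop:hom} show that (2) implies (3).

Assume (3), and let $T\subset G$ be a maximal torus. By \cite[VI, \S2, no.~3]{Bo}, the stabilizer of the fundamental alcove in the extended affine Weyl group is isomorphic to $\pi_1(G)$. The element corresponding to $\varpi$ has the form $\gamma(y)=w(y)+\varpi$, with $w$ in the Weyl group. Since $\nu(X)$ divides $k$, we have $\gamma^k=1$. Evaluating at $0$ gives
\[
\varpi+w\varpi+\dots+w^{k-1}\varpi=0.
\]
The $w^i\varpi$ are Euler actions. The weights of $T$ at its fixed points are roots, and roots take the values $-1$, $0$, $1$ on these coweights. Lemma \ref{lem:lower} now gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tensor}]
Let $\sigma$ be the given section. Some homogeneous $SL_n$-invariant polynomial on $(\C^n)^{\otimes p}$, of degree $s>0$, is nonzero on a value of $\sigma$. Applied to $\sigma$, it yields a nonzero section of $(\det T_X)^{sp/n}\otimes L^{-sq}$. So a multiple of $-pK_X-nqL$ is effective, and hence this divisor is nef. By Theorem \ref{theo:main},
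\[
\delta_k(X,L)\leq\frac{p}{nq}\,\delta_k(X,-K_X)<\frac{kp}{q}.\qedhere
\]
\end{proof}

\end{document}
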